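# Sharp thresholds for curves computing the regularity of a finite scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ ⊂ ℙⁿ be a nondegenerate finite scheme of degree d, and let t ≥ 2 be the least integer such that Γ has a (t+2)-secant t-plane. We prove that if reg Γ > (d−n−1)/(t+1) + 3, then a unique rational normal curve of degree t computes the regularity of Γ. This improves a theorem of Lee and Park to its optimal form, in every characteristic. In characteristic zero we also find, for every e ≥ t, the exact threshold at which a curve of degree at most e must compute the regularity, provided reg Γ ≥ 4e. Along the way we answer a question of Picoco on Cayley–Bacharach sets.

## 1. Introduction

We work over an algebraically closed field K. A *curve* is a closed subscheme of pure dimension one without embedded points; it may be reducible or nonreduced. We write |Γ| for the degree of a finite scheme Γ, ⟨Γ⟩ for its linear span, and H_Γ for its Hilbert function. A curve C *computes the regularity* of Γ if reg(Γ∩C) = reg Γ.

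Let Γ ⊂ ℙⁿ be nondegenerate of degree d ≥ n+2. Let t = t(Γ) be the least integer such that some t-plane meets Γ in degree at least t+2. Thus t = n means that Γ is in linearly general position. Kwak's bound (see [LP, §1]) says that reg Γ ≤ ⌈(d−n−1)/t⌉ + 2.

### Previous results

Lee, Park and Woo [LPW] proved that a line computes the regularity if reg Γ ≥ (d−n−1)/2 + 3. This settles the case t = 1. For general t, Lee and Park [LP, Theorems 1.4 and 1.6] proved that a unique rational normal curve of degree t computes the regularity if char K = 0 and

$$\operatorname{reg}\Gamma\ \ge\ \left\lceil \frac{d-1}{t+\frac{t}{2t+2}}\right\rceil+3. \tag{1}$$

Under the weaker hypothesis reg Γ ≥ ⌈(d−n−1)/(t+1)⌉ + 3 they obtained a t-plane, but no curve [LP, Theorem 1.1].

For reduced sets in uniform position with d > (n+1)², Trung and Valla, and Nagel, showed that maximal regularity forces Γ onto a rational normal curve (see [N] and [LP, Theorem 1.3]). Recently Li and Liu [LL] proved that a reduced set Z that is minimally dependent in degree k has |Z| ≥ k·dim⟨Z⟩ + 2, and studied its Hilbert function near equality.

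For curves of higher degree, the planar case is due to Ellia and Peskine [EP]. A finite set *satisfies CB(k)* if every form of degree k vanishing at all but one of its points vanishes at the last. Picoco [P, Question 1.1] asked whether such a set in ℙⁿ with at most h(k−h+3)−1 points lies on a curve of degree h−1. Extending work of Lopez and Pirola, he proved this for h ≤ 5. Banerjee [B] proved an asymptotic version. Huang, Kadets and Martin [HKM, §4] proved a version that allows exceptional points, and Wang [W, Lemma 5.6] proved one with large constants.

### New results

**Theorem A.** *Let Γ ⊂ ℙⁿ be a nondegenerate finite scheme of degree d ≥ n+2 with t = t(Γ) ≥ 2. Suppose that*

$$\operatorname{reg}\Gamma\ >\ \frac{d-n-1}{t+1}+3. \tag{2}$$

*Then a unique rational normal curve C of degree t computes the regularity of Γ. Moreover,*

$$h^1(\mathcal I_\Gamma(j))=\max\{0,\ |\Gamma\cap C|-tj-1\}\qquad\text{for all } j>\frac{d-n-1}{t+1}+1. \tag{3}$$

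*The threshold is optimal. For all n ≥ t ≥ 2 and every value reg Γ ≥ 5, there is a reduced Γ for which the two sides of (2) are equal and no such curve exists.*

The denominator in (1), which is less than t + 1/2, is thus replaced by t+1, and the constant term is exact.

**Corollary 1.** *Let Γ ⊂ ℙⁿ, n ≥ 2, be a finite scheme in linearly general position. Write d = nq+b+2 with 0 ≤ b ≤ n−1, and let ρ be the largest degree of the intersection of Γ with a rational normal curve of degree n. If q ≥ b+3, and in particular if d > (n+1)², then*

$$h^1(\mathcal I_\Gamma(q))=\max\{0,\ \rho-nq-1\}.$$

*Hence Γ has the maximal regularity q+2 if and only if ρ ≥ d−b.*

The last statement is proved in [LP, Corollary 1.5] for d ≥ 4n²+6n+1.

The next theorem has no position hypothesis.

**Theorem B.** *Let Γ ⊂ ℙⁿ, n ≥ 2, be a nondegenerate finite scheme of degree d. Let k, e ≥ 1, and suppose that h¹(𝓘_Γ(k)) ≠ 0 and*

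$$d-n+2<(e+1)(k+2-e).$$

*Then there is a curve C of degree s ≤ e such that:*

1. *h¹(𝓘_{Γ∩C}(j)) = h¹(𝓘_Γ(j)) for all j ≥ k;*
2. *every form of degree at most k+2−s that vanishes on Γ vanishes on C.*

**Corollary 2.** *Picoco's question has a positive answer. If k ≥ 1 and h ≥ 2, a set of at most h(k−h+3)−1 points of ℙⁿ satisfying CB(k) lies on a reduced curve of degree at most h−1.*

Theorem B is a short application of the maximal growth method of Bigatti, Geramita and Migliore [BGM], carried out for schemes. We combine it with a Castelnuovo bound for nonreduced curves to extend Theorem A to curves of every degree. Write

$$\pi(c,t)=\sum_{i\ge1}\max\{0,\ c-1-i(t-1)\}$$

for Castelnuovo's bound on the genus of a nondegenerate integral curve of degree c in ℙᵗ.

**Theorem C.** *Assume char K = 0. Let Γ ⊂ ℙⁿ be a nondegenerate finite scheme of degree d with t = t(Γ) ≥ 2 and reg Γ = k+2. Let e ≥ t and k ≥ 4e−2. Suppose that*

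$$d-n+t\ <\ (e+1)k+2-2\pi(e+1,t). \tag{4}$$

*Then a curve C of degree at most e computes the regularity of Γ. It can be chosen so that every component of C_red spans at least a t-plane; in particular, C is then integral if e < 2t.*

*For all n ≥ t ≥ 2 and all such e and k, the conclusion fails for some reduced Γ for which the two sides of (4) are equal.*

For e = t, inequality (4) is exactly (2), and Theorem A needs no lower bound on k. For general e some lower bound is necessary (§7). We do not claim that 4e−2 is the best one.

## 2. Relations

Let Γ be a finite scheme, and choose a linear form ℓ vanishing at no point of Γ. Put A = H⁰(𝒪_Γ). We identify a form f of degree j with f/ℓʲ ∈ A. Let V ⊂ A be the image of the linear forms. A product of subspaces of A means the span of the products of their elements. Then 1 ∈ V and dim Vʲ = H_Γ(j).

A *k-relation* on Γ, for k ≥ 0, is a linear functional λ on A that vanishes on Vᵏ. The k-relations form a space of dimension h¹(𝓘_Γ(k)). So reg Γ − 2 is the largest k for which a nonzero k-relation exists.

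For f ∈ A put (fλ)(g) = λ(fg). The *support* supp λ is the subscheme defined by the ideal {f : fλ = 0}. The k-relations on a subscheme W ⊂ Γ are exactly the k-relations on Γ with support in W. In particular

$$\delta(\Gamma):=h^1(\mathcal I_\Gamma(1))=|\Gamma|-\dim\langle\Gamma\rangle-1$$

does not increase on passing to a subscheme. We use three standard facts.

**(R1) Residuation.** Let λ be a k-relation, and let f be a form of degree j ≤ k that does not vanish on supp λ. Then fλ is a nonzero (k−j)-relation. It is killed by Ann(f), so

$$|\operatorname{supp}(f\lambda)|\le\dim fA=|\Gamma|-|\Gamma\cap\{f=0\}|.$$

**(R2) Duality.** If Z is the support of a k-relation λ, the pairing (f,g) ↦ λ(fg) is nondegenerate on H⁰(𝒪_Z). Forms of degrees j and k−j are orthogonal, so

$$H_Z(j)+H_Z(k-j)\le |Z|\qquad(0\le j\le k).$$

**(R3)** If W is a finite subscheme of a rational normal curve of degree t, then h¹(𝓘_W(j)) = max{0, |W|−tj−1} for j ≥ 0. This follows from the projective normality of the curve.

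We also use that any inclusion of finite schemes can be refined to a chain in which the degree rises by one at each step. At each step the dimension of the span rises by at most one.

Call Γ *t-general* if every subscheme of degree at most t+1 is linearly independent. Equivalently, every subscheme W with δ(W) > 0 has dim⟨W⟩ ≥ t. This property passes to subschemes, and Γ is t(Γ)-general.

**Lemma 3.** *Let Z be the support of a nonzero k-relation λ on a t-general scheme. Then |Z| ≥ tk+2. If k ≥ 1, then dim⟨Z⟩ ≥ t.*

*Proof.* A nonzero 0-relation requires |Z| ≥ 2. If k ≥ 1, then λ is also a 1-relation, so δ(Z) > 0 and dim⟨Z⟩ ≥ t. Choose a hyperplane {x=0} of ⟨Z⟩ containing a subscheme of Z of degree t. By (R1) and induction, |Z| − t ≥ |supp(xλ)| ≥ t(k−1)+2. ∎

## 3. Rational normal curves

We first show that a rational normal curve carrying a relation of degree greater than k/2 carries all the k-relations.

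**Lemma 4.** *Let t, k ≥ 2, and let Γ be t-general with δ(Γ) ≤ (t+1)(k−1). Let C be a rational normal curve of degree t with |Γ∩C| ≥ tm+2 for some integer m > k/2. Then every k-relation on Γ is supported on C.*

*Proof.* Suppose that Z = supp λ is not contained in C. Replace Γ by the scheme-theoretic union Z ∪ (Γ∩C); the hypotheses still hold. Note that Γ∩C spans ⟨C⟩, and that δ(Γ∩C) ≥ t(m−1)+1.

Suppose first that dim⟨Γ⟩ = t. Choose a quadric containing C but not Z. By (R1) and Lemma 3,

$$|\Gamma|\ge (tm+2)+(t(k-2)+2).$$

Hence δ(Γ) ≥ t(m+k−3)+3.

Suppose next that dim⟨Γ⟩ > t. A chain from Γ∩C to Γ gives a hyperplane Λ of ⟨Γ⟩ that contains C and is spanned by Γ∩Λ. It does not contain Z, since it does not contain Γ. By (R1) and Lemma 3, |Γ| − |Γ∩Λ| ≥ t(k−1)+2. Therefore

$$\delta(\Gamma)=\delta(\Gamma\cap\Lambda)+|\Gamma|-|\Gamma\cap\Lambda|-1\ \ge\ t(m+k-2)+2\ \ge\ t(m+k-3)+3.$$

Since t ≥ 2, m ≥ 2 and 2m−1 ≥ k, in both cases we obtain

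$$\delta(\Gamma)\ge t(k-1)+t(m-2)+3\ge t(k-1)+2m-1>(t+1)(k-1).$$

This is a contradiction. ∎

**Proposition 5.** *Let t ≥ 2 and k ≥ 1. Let Z be the support of a nonzero k-relation λ. If Z is t-general and δ(Z) < (t+1)(k−1), then Z lies on a rational normal curve of degree t.*

*Proof.* Since δ(Z) ≥ 1, the case k = 1 is vacuous. Let k ≥ 2 and argue by induction on k. Put r = dim⟨Z⟩, so that r ≥ t.

**Case 1: r > t.** If Z were r-general, Lemma 3 would give δ(Z) ≥ r(k−1)+1, contrary to the hypothesis. As |Z| ≥ r+2, it follows that Z has a linearly dependent subscheme of degree r+1. So some hyperplane {x=0} of ⟨Z⟩ meets Z in degree at least r+1.

Let W = supp(xλ). Then |W| ≤ |Z|−r−1 and dim⟨W⟩ ≥ t. Hence

$$1\le\delta(W)\le\delta(Z)-(t+1)<(t+1)(k-2).$$

Thus k ≥ 3, and by induction W lies on a rational normal curve C of degree t. Since |W| ≥ t(k−1)+2, Lemma 4 applies with m = k−1 and gives Z ⊂ C. This contradicts r > t, so this case does not occur.

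**Case 2: r = t.** Now |Z| < (t+1)k. Take A and V as in §2 for the scheme Z, so that V is the space of linear forms on ℙᵗ.

By (R2), H_Z(j) < (t+1)j for j = ⌊k/2⌋ or for j = ⌈k/2⌉. Since H_Z(1) = t+1, there is an i with

$$2\le i\le\lceil k/2\rceil,\qquad \dim V^i/V^{i-1}\le t.$$

Put m = k−i+1, so that m > k/2.

A composition series of A contains an ideal 𝔟 such that P = V^{i−1} ∩ 𝔟 has dimension 2. We have PV ⊂ Vⁱ∩𝔟, and (Vⁱ∩𝔟)/P injects into Vⁱ/V^{i−1}. Therefore

$$\dim PV\le t+2.$$

For every nonzero f ∈ P, the functional fλ is a nonzero m-relation. Its support spans ℙᵗ by Lemma 3. Hence *multiplication by any nonzero element of P is injective on V*.

We now argue as in the classical proof of Castelnuovo's lemma. Let f, g be a basis of P, and consider the equations

$$fx_{j+1}=gx_j\qquad(0\le j<t)$$

for x₀, …, x_t ∈ V. These are at most t(t+2) linear conditions on (t+1)² unknowns, so there is a nonzero solution. By injectivity, every x_j is nonzero.

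The x_j are linearly independent. Otherwise x_p lies in M = span(x₀, …, x_{p−1}) for some p with 1 ≤ p ≤ t. Then gM ⊂ fM, so there is an endomorphism T of M with gx = f·T(x). An eigenvector x of T, with eigenvalue α, satisfies (g−αf)x = 0. This contradicts injectivity.

So x₀, …, x_t are coordinates on ℙᵗ. The quadrics x_j x_{l+1} − x_{j+1}x_l, for 0 ≤ j, l < t, generate the ideal of a rational normal curve C. They satisfy

$$f\,(x_jx_{l+1}-x_{j+1}x_l)=gx_jx_l-gx_jx_l=0.$$

Hence supp(fλ) ⊂ C, and Lemma 3 gives |Z∩C| ≥ tm+2. By Lemma 4, Z ⊂ C. ∎

**Proof of Theorem A** (optimality is proved in §7). Put k = reg Γ − 2. Then (2) says that δ(Γ) < (t+1)(k−1), and in particular k ≥ 2. Apply Proposition 5 to the support of a nonzero k-relation. We get a rational normal curve C of degree t that computes the regularity and has |Γ∩C| ≥ tk+2.

Let j be as in (3). If j ≤ k, Lemma 4 with m = k shows that every j-relation is supported on C, and (3) follows from (R3). If j > k, both sides of (3) vanish.

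Suppose that a rational normal curve C′ of degree t also computes the regularity. A nonzero k-relation on Γ∩C′ is supported on C. So C∩C′ contains a scheme of degree at least tk+2 > 2t. Every quadric containing C therefore contains C′, and C′ = C. ∎

**Proof of Corollary 1.** The condition q ≥ b+3 is equivalent to d−n−1 < (n+1)(q−1). If it fails, then d ≤ (n+1)².

By (R3), h¹(𝓘_Γ(q)) ≥ max{0, ρ−nq−1}. If the left side is nonzero, then (2) holds, and (3) with j = q gives the reverse inequality. ∎

## 4. Proof of Theorem B

We use the following cases of the theorems of Macaulay and Gotzmann [BH, §§4.2–4.3]. Let 𝔞 be a homogeneous ideal of a polynomial ring S with dim(S/𝔞)_i = s ≤ i, where i ≥ 1.

- One has dim(S/𝔞)_{i+1} ≤ s.
- If equality holds and 𝔞 is generated in degrees at most i, then dim(S/𝔞)_j = s for all j ≥ i.

Let R = K[x₀, …, x_n], I = I(Γ) and S = R/(ℓ). A bar denotes the image in S. Put a_j = dim(S/Ī)_j = H_Γ(j) − H_Γ(j−1). Then a₀ = 1, a₁ = n and Σa_j = d. Also a_j ≥ 1 for 0 ≤ j ≤ k+1, because H_Γ(k) < d.

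**Step 1: a plateau.** Call i ∈ {1, …, k} a *plateau* if a_i = a_{i+1} ≤ min{i,e}.

Suppose there is no plateau. If a_j ≤ min{j,e} for some j ≤ k+1, Macaulay's theorem gives a_j > a_{j+1} > ⋯ > a_{k+1} ≥ 1, so a_j ≥ k+2−j. Thus

$$a_j\ge\min\{j+1,\ k+2-j,\ e+1\}\qquad(0\le j\le k+1).$$

For j = 1 the right side is 2, whereas a₁ = n. For 1 ≤ ν ≤ e+1, the right side is at least ν for at least k+4−2ν values of j. Hence

$$d-n+2\ \ge\ \sum_{\nu=1}^{e+1}(k+4-2\nu)=(e+1)(k+2-e),$$

contrary to the hypothesis.

Let i be the largest plateau, and put s = a_i. Then s = a_{i+1} > ⋯ > a_{k+1} ≥ 1, so

$$i+1\ge k+2-s. \tag{5}$$

**Step 2: a one-dimensional scheme.** Let J be the ideal generated by the elements of I of degree at most i. By Macaulay and Gotzmann, dim(S/J̄)_j = s for all j ≥ i. In particular J̄_{i+1} = Ī_{i+1}. Since I ∩ ℓR = ℓI, we get

$$J_j=I_j\qquad(j\le i+1). \tag{6}$$

The saturation of J̄ defines a finite scheme of degree s, so it is s-regular. Comparing Hilbert functions, it agrees with J̄ in degrees at least i. Hence J̄ is i-regular.

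We claim that ℓ is a nonzerodivisor on R/J. Let **f** be a tuple of homogeneous generators of J of degrees at most i. The syzygies of its image in S are generated in degrees at most i+1. Lift such generators to tuples **z**_β over R. Then **z**_β·**f** = ℓg_β, where g_β ∈ I has degree at most i. So g_β ∈ J.

Now suppose ℓg = **c**·**f**. Modulo ℓ, the tuple **c** is a syzygy, so **c** = Σu_β**z**_β + ℓ**c**′. It follows that g = Σu_βg_β + **c**′·**f** ∈ J, which proves the claim.

Therefore J is saturated and i-regular. It defines a one-dimensional scheme Y ⊃ Γ of degree s.

**Step 3: the curve.** Let C ⊂ Y be the curve obtained by removing the isolated and embedded points. Statement (2) of the theorem follows from (5) and (6).

For j ≥ k we have H¹(𝓘_Y(j)) = H²(𝓘_Y(j)) = 0. The same holds for 𝓘_C, since 𝓘_C/𝓘_Y has finite length. The surjection 𝓘_Γ/𝓘_Y → 𝓘_{Γ∩C}/𝓘_C also has a kernel of finite length. Hence

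$$H^1(\mathcal I_\Gamma(j))\cong H^1((\mathcal I_\Gamma/\mathcal I_Y)(j))\cong H^1((\mathcal I_{\Gamma\cap C}/\mathcal I_C)(j))\cong H^1(\mathcal I_{\Gamma\cap C}(j)).$$

This is statement (1) of the theorem. ∎

**Proof of Corollary 2.** We may assume that the set Γ spans ℙⁿ and that n ≥ 2. By CB(k), each point lies in the support of some k-relation. So a general k-relation has support Γ. Apply Theorem B with e = h−1. By its first statement, every k-relation is supported on C. Hence Γ ⊂ C_red. ∎

## 5. Castelnuovo's bound for nonreduced curves

The general hyperplane section of a nonreduced curve need not be in linearly general position, so Castelnuovo's argument does not apply directly. We use the following lemma instead. Its proof adapts the linear Dyson transform and the pigeonhole argument of Hou, Leung and Xiang [HLX] (see also [MZ]) to algebras with nilpotents.

**Lemma 6.** *Let F be a field of characteristic zero, and let t ≥ 2. Let A be a finite-dimensional commutative F-algebra generated by a subspace V containing 1. Suppose that, for every residue field L of A:*

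- *the extension L/F has no proper intermediate field;*
- *the image of V in L has dimension at least t.*

*Then for every subspace U containing 1, either UV = A or dim UV ≥ dim U + t − 1.*

*Proof.* Assume dim UV − dim U ≤ t−2. A vector space over F is not a finite union of proper subspaces. In particular, a subspace of A that contains a unit is spanned by its units.

Fix a unit a ∈ V, and start with the pair (U′,W) = (aU, a⁻¹V). If some unit u ∈ U′ has uW ⊄ U′, replace the pair by

$$(U'+uW,\ \ W\cap u^{-1}U').$$

This preserves the sum of the dimensions and the conditions 1 ∈ W and U′W ⊂ UV. It strictly decreases dim W. So the process ends with a pair (U_a,W_a) such that

$$aU\subset U_a=U_aW_a\subset UV.$$

The codimension of W_a in a⁻¹V equals dim U_a − dim U, which is at most t−2. So the image of W_a in each residue field has dimension at least 2. The algebra F[W_a] therefore surjects onto each residue field.

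Let E_a be the subalgebra of semisimple elements of F[W_a]. By Jordan decomposition, E_a also surjects onto each residue field of A. Moreover U_a is an E_a-module.

The semisimple elements of A form an étale algebra, which has only finitely many subalgebras. Hence there is one subalgebra E such that the units a with E_a = E span V. Summing over these a gives UV = ΣU_a. So UV is an E-module.

The algebra E is a product of fields. Each of its maximal ideals lies under a maximal ideal of A, so each factor is isomorphic to a residue field of A. Thus every nonzero E-module has dimension at least t.

Now U ⊂ UE ⊂ UV, and UV/UE is an E-module of dimension at most t−2. Hence UV = UE. It follows that

$$(UV)V=(UE)V=(UV)E=UV.$$

So UV is an ideal containing 1, and UV = A. ∎

**Proposition 7.** *Assume char K = 0 and t ≥ 2. Let C ⊂ ℙʳ be a curve of degree s such that every component of C_red spans at least a t-plane. Then*

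$$H_C(i)-H_C(i-1)\ \ge\ \min\{s,\ i(t-1)+1\}\qquad(i\ge0).$$

*Proof.* Extend scalars to F = K(u₀, …, u_r), and let X be the section of C by the generic hyperplane Σu_jx_j = 0. Then X has degree s over F, and H_C(i) − H_C(i−1) ≥ H_X(i).

Each component D of C_red contributes one closed point to X, namely its own generic hyperplane section. The residue field L_D has degree b = deg D over F. By the monodromy theorem for hyperplane sections in characteristic zero [ACGH, Ch. III, §1], the Galois group of its normal closure is the full symmetric group S_b. Since S_{b−1} is maximal in S_b, the extension L_D/F has no proper intermediate field.

The hyperplane section of D spans a hyperplane of ⟨D⟩. So the linear forms have an image of dimension dim⟨D⟩ ≥ t in L_D.

Lemma 6 therefore applies to A = H⁰(𝒪_X), with V as in §2. Taking U = F, V, V², … in turn gives H_X(i) = dim Vⁱ ≥ min{s, i(t−1)+1}. ∎

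## 6. Proof of Theorem C

Optimality is proved in §7. Put c = e+1 and π = π(c,t), so that π ≥ 1. Let λ be a nonzero k-relation on Γ. Put Z = supp λ and r = dim⟨Z⟩ ≥ t. Since δ(Z) ≤ δ(Γ), hypothesis (4) gives

$$|Z|-r+t<ck+2-2\pi. \tag{7}$$

**Step 1: a curve containing Z.** Put e′ = ⌈k/2⌉. Since k+6 ≥ 4c,

$$|Z|-r+2<ck\le\left\lfloor (k+3)^2/4\right\rfloor=(e'+1)(k+2-e').$$

Apply Theorem B to Z ⊂ ⟨Z⟩ with the parameter e′. It gives a curve C ⊂ ⟨Z⟩ of degree s ≤ ⌈k/2⌉. By its first statement, λ is supported on C. So Z ⊂ C, and C computes the regularity of Γ. By its second statement,

$$I(Z)_j=I(C)_j\qquad(j\le\lceil k/2\rceil). \tag{8}$$

**Step 2: the components.** Let D₀, D₁, … be the components of C_red, in any order. Let b_ν and μ_ν be their degrees and multiplicities, so that s = Σμ_νb_ν. An integral curve of degree b is b-regular [GLP], so I(D_ν) is generated in degrees at most b_ν.

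Put 𝔞 = ∏_{ν≥1} I(D_ν)^{μ_ν}. Then 𝔞 ⊄ I(C). On the other hand 𝔞·I(D₀)^{μ₀} ⊂ I(C), because C has no embedded points. Take the largest m < μ₀ with 𝔞·I(D₀)^m ⊄ I(C). Among the generators of this ideal we find a form f with

$$\deg f\le s-1,\qquad f\notin I(C),\qquad f\cdot I(D_0)\subset I(C).$$

By (8), f does not vanish on Z. Since deg f < k, the functional fλ is a nonzero 1-relation, and it is supported on D₀. By Lemma 3, dim⟨D₀⟩ ≥ t.

**Step 3: the degree.** Suppose s ≥ c. We have H_C(1) − H_C(0) = r. Together with Proposition 7, this gives, for j ≥ 1,

$$H_C(j)\ \ge\ 1+(r-t)+\sum_{i=1}^j\min\{c,\ i(t-1)+1\}\ \ge\ cj+1-\pi+(r-t).$$

By (R2) and (8),

$$|Z|\ \ge\ H_C(\lfloor k/2\rfloor)+H_C(\lceil k/2\rceil)\ \ge\ ck+2-2\pi+2(r-t).$$

This contradicts (7). Hence s ≤ e.

Finally, each component of C_red has degree at least t. If e < 2t, then C is irreducible and generically reduced. Having no embedded points, it is integral. ∎

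## 7. Optimality

Fix n ≥ t ≥ 2. Let D ⊂ ℙᵗ be a smooth nondegenerate curve of degree c and genus g, chosen in one of two ways.

- **(a)** For Theorem A, let k ≥ 3 and let D be an elliptic normal curve, so c = t+1 and g = 1.
- **(b)** For Theorem C, let c = e+1 and k ≥ 4c−6, and let g = π(c,t). Smooth curves attaining Castelnuovo's bound exist in every such degree [ACGH, Ch. III, §2]. For t = 2 they are the plane curves.

In both cases H¹(𝓘_D(j)) = H¹(𝒪_D(j)) = 0 for j ≥ k. In (a) this follows from projective normality and Riemann–Roch. In (b) it follows from [GLP].

Let 𝓛 = ω_D⁻¹(k), a line bundle of degree ck+2−2g. This degree is at least 2g+t. In (a) this is clear. In (b) we have 2g ≤ (c−1)(c−2), so

$$\deg\mathcal L\ \ge\ c(k-c+3)\ \ge\ 3c(c-1)\ \ge\ 2g+t. \tag{9}$$

Thus 𝓛 is very ample, and any t+1 points impose independent conditions on |𝓛|. The linearly dependent (t+1)-tuples of points of D form a family of dimension at most t. So a general Z ∈ |𝓛| is reduced and in linearly general position.

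For W ⊂ Z and j ≥ k we have

$$H^1(\mathcal I_W(j))\cong H^1\big(\omega_D(j-k)\otimes\mathcal O_D(Z-W)\big).$$

This is nonzero exactly when j = k and W = Z. So reg Z = k+2, and every proper subset of Z has smaller regularity.

Add n−t points to Z to obtain a set Γ spanning ℙⁿ. For each added point there is a hyperplane that misses it and contains the rest of Γ. So every relation of positive degree is supported on Z. Consequently

$$t(\Gamma)=t,\qquad \operatorname{reg}\Gamma=k+2,\qquad d-n+t=ck+2-2g,$$

and a curve computes the regularity of Γ only if it contains Z. The two sides of (2) are equal in case (a), and the two sides of (4) are equal in case (b).

In case (a), suppose Z lay on a rational normal curve of degree t. By (R3), any tk+2 of its points would carry a nonzero k-relation. This is impossible, since tk+2 < (t+1)k = |Z|.

In case (b), let C be a curve of degree at most c−1. No component of C_red equals D, and each component is cut out by forms of degree at most its own degree. So some form of degree at most c−1 vanishes on C_red but not on D. By Bézout's theorem and (9), |Z∩C| ≤ c(c−1) < |Z|.

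This completes the proofs of Theorems A and C. ∎

**Remark.** Theorem C fails without a lower bound on k. Let Γ be a general complete intersection of four quadrics in ℙ⁴. Then d = 16, t = 4 and k = 3, and for e = 6 inequality (4) reads 16 < 17. By the Cayley–Bacharach theorem, every proper subset of Γ has smaller regularity. Since Γ is cut out by quadrics, a curve of degree at most 6 contains at most 12 of its points. So no such curve computes the regularity.
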